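\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CCU}{\mathsf{CCU}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\title{A Superlinear Lower Bound for Interactive Communication with Contextual Uncertainty on Independent Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-party communication with {\em contextual uncertainty}. Alice holds a Boolean function $f$ and an input $x$, Bob holds a function $g$ and an input $y$, the two functions differ on a small fraction of inputs, and Bob wants $g(x,y)$. Ghazi, Komargodski, Kothari and Sudan showed that if $x$ and $y$ are independent and the functions have one-way protocols of $k$ bits, then $O(k)$ bits suffice despite the uncertainty. Our main result is that this fails for interactive protocols. For every constant $\delta>0$, we construct pairs of functions that are $\delta$-close under the uniform distribution and have deterministic communication complexity at most $k$, for which any public-coin protocol with constant advantage needs $\Omega(k\log k/\log\log k)$ bits, whatever its number of rounds. A bound of $\Omega(k\log k/(\log\log k)^2)$ holds already for functions computable with two messages. The argument extends to correlated inputs. There we show that functions of $\ell$-bit inputs with one-bit protocols can require $\Omega(\ell/\log \ell)$ bits of two-way communication under uncertainty. This improves the previous bound of $\Omega(\sqrt{\ell})$ and is optimal up to the logarithm.
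\end{abstract}

\begin{IEEEkeywords}
Communication complexity, contextual uncertainty, product distributions, interactive protocols, information complexity, Hellinger distance
\end{IEEEkeywords}

\section{Introduction}

In the usual model of communication complexity \cite{Yao}, Alice and Bob agree in advance on the function to be computed. Suppose instead that Bob wants the value $g(x,y)$, while Alice knows only a function $f$ that agrees with $g$ on most pairs $(x,y)$. Neither player sees the other's function. If $f$ and $g$ can each be computed with $k$ bits by players who share them, the goal is to compute $g(x,y)$, on most inputs, with not many more than $k$ bits.

\subsection{Our Contributions}

This model was introduced by Ghazi, Komargodski, Kothari and Sudan \cite{GKKS}. They proved that on independent inputs, uncertainty costs only a constant factor for functions with short {\em one-way} protocols. Their work leaves open whether the same is true for functions with short two-way protocols. We show that it is not.

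For any constants $\delta,\eps>0$ and every large $k$, we give a class of pairs $(f,g)$ that are $\delta$-close under the uniform distribution and are each computed exactly with $k$ bits. Every public-coin protocol that succeeds on this class with probability $\frac12+\eps$ uses $\Omega(k\log k/\log\log k)$ bits (Corollary~\ref{cor:main}). The protocol may use any number of rounds. The inputs have $O(k\log k)$ bits, so sending an entire input is optimal up to a factor $O(\log\log k)$. We know of no earlier published lower bound that is superlinear in $k$ for public-coin protocols under a product distribution. The loss appears as soon as one goes beyond a single message: for functions with two-message protocols we obtain $\Omega(k\log k/(\log\log k)^2)$ (Corollary~\ref{cor:two}).

We then turn to correlated inputs with mutual information $I$. For functions with one-bit protocols, \cite{GKKS} proved an upper bound of $O(1+I)$ and a lower bound of $\Omega(\sqrt I)$, and asked for the correct exponent of $I$. We prove a lower bound of $\Omega(I/\log I)$ (Theorem~\ref{thm:corr}). The exponent is therefore one, even when unlimited interaction is allowed.

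Both results come from one lemma (Lemma~\ref{lem:plant}). The players describe their inputs in two coordinate systems, which differ by a long sequence of small random changes. The lemma says that a protocol must spend a constant number of bits per change in order to notice that one of them has affected the actual inputs.

We prove no new upper bound, and the exact cost of uncertainty for interactive protocols remains undetermined.

\subsection{Related Literature}

\subsubsection*{Uncertainty About Priors and Randomness}
Juba, Kalai, Khanna and Sudan \cite{JKKS} studied compression when the sender and the receiver hold different priors. Haramaty and Sudan \cite{HS} considered deterministic schemes for that task. Canonne, Guruswami, Meka and Sudan \cite{CGMS} studied communication complexity when the shared random string is only imperfectly shared.

\subsubsection*{Uncertainty About the Function}
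The closest work is \cite{GKKS}. Suppose that $f$ and $g$ are $\delta$-close and each has a one-way protocol of $k\ge1$ bits with error $\eps_0$. For every $\theta>0$, it gives a one-way public-coin protocol with $O_\theta(k(1+I))$ bits and error $\eps_0+2\delta+\theta$. A two-way protocol of $k$ bits can be made one-way at cost $2^{O(k)}$, so this yields a bound of $2^{O(k)}$ for two-way protocols on independent inputs. We know of no better published bound. The $\Omega(\sqrt I)$ lower bound of \cite{GKKS} uses pairs of nearby parity functions on the noisy hypercube, and is proved by the discrepancy method. Unlike our bounds, it also covers very small advantages. Our construction for correlated inputs is a large-alphabet variant of theirs.

Ghazi and Sudan \cite{GS} proved a lower bound of $\Omega(\sqrt{kI})$ for one-way protocols, by composing many copies of the parity example. They also showed that, under the uniform distribution, the cost of private-coin protocols can grow with the input length. That separation disappears when public coins are available.

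\subsubsection*{Information Complexity}
Our proof uses the information-theoretic approach to direct sums of Chakrabarti, Shi, Wirth and Yao \cite{CSWY}. The use of Hellinger distance and of the cut-and-paste identity comes from the lower bound for set disjointness by Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS}. The division of the remaining coordinates between public and private randomness follows Barak, Braverman, Chen and Rao \cite{BBCR}. On the algorithmic side, discarding most candidates after a few bits each is a familiar device from protocols for sparse disjointness and related problems \cite{HW,ST}.

\subsection{Organization of the Paper}

Section~\ref{sec:setup} defines the model and states the two problems. Section~\ref{sec:construction} builds the hard class and shows that its functions are close and cheap to compute. Section~\ref{sec:main} states the main theorem and derives the two separations, and Section~\ref{sec:discussion} discusses them. Section~\ref{sec:corr} treats correlated inputs. The proof of the main theorem is in the Appendix.

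\section{Setup}\label{sec:setup}

\subsection{Our Model}

We follow the definitions of \cite{GKKS}. Let $\mu$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, known to both players. Two functions $f,g:\mathcal X\times\mathcal Y\to\{0,1\}$ are {\em $\delta$-close} if $\Pr_{\mu}[f(x,y)\ne g(x,y)]\le\delta$. Let $\cF$ be a known class of pairs of functions.

\subsubsection{Inputs}
An adversary picks $(f,g)\in\cF$, and then $(x,y)$ is drawn from $\mu$. Alice receives $x$ and the truth table of $f$. Bob receives $y$ and the truth table of $g$.

\subsubsection{Protocols}
The players have public coins and unlimited computing power. They exchange bits in any number of rounds, after which Bob produces an output. We write $\CCU^\mu_{\eta}(\cF)$ for the least worst-case number of bits in a protocol that, for every $(f,g)\in\cF$, outputs $g(x,y)$ with probability at least $1-\eta$ over $(x,y)$ and the coins.

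\subsubsection{Notation}
We write $\mathsf D(f)$ for the ordinary deterministic communication complexity of computing $f$ on all inputs, with the output produced by Bob. Hamming distance is $d(\cdot,\cdot)$, total variation distance is $\TV$, and $[n]=\{1,\dots,n\}$. The symbols $\log$ and $\ln$ denote logarithms to base $2$ and $e$.

\subsection{Problem Statement}

\begin{problem}\label{prob:product}
Let $\mu$ be a product distribution, and let $\cF$ consist of $\delta$-close pairs with $\mathsf D(f),\mathsf D(g)\le k$. If $\delta$ is a small enough constant, is $\CCU^\mu_{1/3}(\cF)=O(k)$?
\end{problem}

\begin{problem}\label{prob:corr}
Let the inputs have mutual information $I$ under $\mu$, and let $\cF$ consist of $\delta$-close pairs of functions with one-bit protocols. How large can $\CCU^\mu_{1/3}(\cF)$ be as a function of $I$?
\end{problem}

\subsection{Comparison with Other Models}

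Our lower bounds hold in the setting most favorable to the players. Since we allow perfect public coins, the bounds also apply to the private-coin and imperfectly shared models of \cite{GS}. Since our functions have exact deterministic protocols, the bounds also apply when $k$ measures distributional complexity with error, as it does in \cite{GKKS}.

\section{Construction}\label{sec:construction}

The hard functions count rare coincidences between many pairs of strings. Section~\ref{sec:general} describes the class. Sections~\ref{sec:screen} and~\ref{sec:variation} give protocols for players who share their function, and Section~\ref{sec:cost} analyzes them.

\subsection{General Form}\label{sec:general}

Fix constants $\Lambda\ge1$ and $0<\rho\le1/32$. Let $n$ be large, let $q$ be an integer with $n\le q\le16n$, and put $t=\lfloor\rho n\rfloor$. Terms written $o(1)$ tend to zero as $n\to\infty$ with $\Lambda$ and $\rho$ fixed, uniformly in everything else.

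\subsubsection{The Target Function}
Let $V=\Z_q^n$. Call $u,v\in V$ {\em adjacent}, and set $\adj(u,v)=1$, if $d(u,v)=t$. Otherwise set $\adj(u,v)=0$. A uniformly random pair is adjacent with probability
\begin{equation}\label{eq:nu}
\nu=\binom nt(q-1)^tq^{-n},\qquad\text{and}\qquad \tfrac12\,q^{t-n}\le\nu\le2^nq^{t-n}.
\end{equation}
In particular $\nu=o(1)$. Let $m=\lceil\Lambda/\nu\rceil$, so that $\Lambda\le m\nu\le2\Lambda$. Each input consists of $m$ {\em blocks}: we take $\mathcal X=\mathcal Y=V^m$ with the uniform distribution on $\mathcal X\times\mathcal Y$. For $\bu=(u^1,\dots,u^m)$ and $\bv=(v^1,\dots,v^m)$, let
\[
H(\bu,\bv)=\sum_{r=1}^m\adj(u^r,v^r)\bmod 2 .
\]

\subsubsection{Twists}
For $i\in[n]$, let $Z_i=\{z\in V:\text{the $i$-th coordinate of $z$ is }0\}$. For $\sigma\in\Z_q$ and $z\in Z_i$, the {\em twist in direction $i$} with symbol $\sigma$ and shift $z$ is the map
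\[
\tau_i(\sigma,z):\ w\mapsto\begin{cases}w+z&\text{if }w_i=\sigma,\\ w&\text{otherwise.}\end{cases}
\]
It leaves coordinate $i$ unchanged, so it is a permutation of $V$. Twists in the same direction commute, and $\tau_i(\sigma,z)\tau_i(\sigma,z')=\tau_i(\sigma,z+z')$.

\subsubsection{The Class}
For each block $r$, choose a permutation $\phi^r$ of $V$ and one twist in each direction, and put
\begin{equation}\label{eq:psi}
\psi^r=\tau_n(\sigma_n^r,z_n^r)\circ\cdots\circ\tau_1(\sigma_1^r,z_1^r)\circ\phi^r .
\end{equation}
Let $\phi$ and $\psi$ act on $V^m$ block by block. Given a function $F$ on $V^m\times V^m$, the class $\cF(F)$ consists of all pairs
\[
f(\bx,\by)=F(\phi\bx,\phi\by),\qquad g(\bx,\by)=F(\psi\bx,\psi\by)
\]
obtained in this way. Relabeling the inputs does not change communication complexity, so $\mathsf D(f)=\mathsf D(g)=\mathsf D(F)$. We will take $F$ to be a cheap approximation of $H$.

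In a {\em random instance}, all of $\phi^r$, $\sigma_i^r$, $z_i^r$, $\bx$ and $\by$ are independent and uniform.

\subsection{Prime Example: Sequential Screening}\label{sec:screen}

A typical pair of blocks is far from adjacent, and a few bits reveal this. Algorithm~\ref{alg:screen} uses this observation, with $\Z_q$ identified with $\{0,\dots,q-1\}$. We define $F_1(\bu,\bv)$ to be its output.

\begin{algorithm}[h]
\caption{Sequential Screening}\label{alg:screen}
\textbf{Input:} Alice has $\bu\in V^m$ and Bob has $\bv\in V^m$.
\begin{enumerate}
\item For each block $r$, and for $s=1,\dots,n$ in turn, Alice sends the parity of $u^r_s$. Bob replies with one bit, saying whether more than $s/4$ of the first $s$ parities differ from his own. If so, the block is discarded and they move to the next block.
\item For each block that was not discarded, Alice sends $u^r$.
\item Bob outputs the parity of the number of adjacent pairs among these blocks.
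\end{enumerate}
If the communication is about to exceed $31m$ bits, the players stop and Bob outputs $0$.
\end{algorithm}

\subsection{A Variation with Two Messages}\label{sec:variation}

Let $s=\lceil28\ln n\rceil$. Bob sends the parities of the first $s$ coordinates of each of his blocks. Alice discards every block in which more than $s/4$ of them differ from her own. If more than $m/n^{3/2}$ blocks remain, she says so and Bob outputs $0$. Otherwise she sends one bit per block, indicating which blocks remain, together with those blocks in full. Bob outputs the parity of the number of adjacent pairs among them. We define $F_2(\bu,\bv)$ to be the output of this protocol. For large $n$ it uses at most $m(s+3)\le30m\ln n$ bits.

\subsection{Accuracy and Closeness}\label{sec:cost}

\begin{lemma}\label{lem:screen}
For $F\in\{F_1,F_2\}$ and uniform $(\bu,\bv)$, we have $\Pr[F(\bu,\bv)\ne H(\bu,\bv)]\le64\rho\Lambda+o(1)$.
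\end{lemma}
\begin{proof}
An error requires that an adjacent pair be discarded or that the protocol give up.

In a uniformly random adjacent pair, the differing coordinates form a uniform $t$-subset of $[n]$. Any $j$ given coordinates therefore all differ with probability at most $\rho^j$. If the pair is discarded after $s$ coordinates, then for $j=\lfloor s/4\rfloor+1$ at least $j$ of the first $\min(4j,n)$ coordinates differ. This has probability at most $\sum_{j\ge1}(16\rho)^j\le32\rho$. So the probability that some adjacent pair is discarded is at most $32\rho m\nu\le64\rho\Lambda$.

In a uniformly random pair, the parities differ in each coordinate independently, with probability at least $4/9$. By Hoeffding's inequality, at most $s/4$ of the first $s$ parities differ with probability at most $\exp(-2s(7/36)^2)\le e^{-s/14}$. Without the cutoff, the expected cost of a block in Algorithm~\ref{alg:screen} is thus at most
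\[
2\sum_{s\ge0}e^{-s/14}+n\lceil\log q\rceil e^{-n/14}\le30
\]
for large $n$, and its variance is bounded by an absolute constant. The blocks are independent, so the cutoff is reached with probability $O(1/m)=o(1)$. In the two-message protocol the expected number of remaining blocks is at most $m/n^2$, so Alice gives up with probability at most $n^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:close}
For $F\in\{F_1,F_2\}$, every pair in $\cF(F)$ is $(136\rho\Lambda+o(1))$-close.
\end{lemma}
\begin{proof}
A twist $\tau=\tau_i(\sigma,z)$ preserves $d(u,v)$ unless exactly one of $u_i,v_i$ equals $\sigma$. For a uniformly random adjacent pair, this exception has probability $\frac tn\cdot\frac2q$. Since $\tau$ is a permutation, it creates as many adjacent pairs as it destroys. Hence, for uniform $(u,v)$,
\[
\Pr[\adj(u,v)\ne\adj(\tau u,\tau v)]\le\frac{4t\nu}{nq}.
\]
All the intermediate maps in \eqref{eq:psi} preserve the uniform distribution. Summing over the $n$ directions and the $m$ blocks gives
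\[
\Pr[H(\phi\bx,\phi\by)\ne H(\psi\bx,\psi\by)]\le 4m\nu t/q\le8\rho\Lambda .
\]
Applying Lemma~\ref{lem:screen} once to $f$ and once to $g$ finishes the proof.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Theorem Statement}

\subsubsection{Informally Stated Lower Bound}
Players who share their labeling spend $O(1)$ bits per block. Players whose labelings differ as in \eqref{eq:psi} must spend $\Omega(1)$ bits per twist, which is $\Omega(n)$ bits per block. The number of blocks is $m=2^{\Theta(n\log n)}$, which leads to the following statement.

\begin{theorem*}[Informal Statement of Corollary \ref{cor:main}]
Under the uniform distribution, an arbitrarily small constant amount of uncertainty can raise the communication from $k$ to $\Omega(k\log k/\log\log k)$.
\end{theorem*}

\subsubsection{Formal Statement of the Main Theorem}
The theorem gives each player the labeling itself, which determines that player's function.

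\begin{theorem}[Main Theorem]\label{thm:main}
Consider a deterministic protocol of at most $C$ bits in which Alice receives $(\phi,\bx)$ and Bob receives $(\psi,\by)$. On a random instance, Bob's output satisfies
\begin{equation}\label{eq:main}
\Pr\big[\out=H(\psi\bx,\psi\by)\big]\le\frac12+\frac{200}{\sqrt\Lambda}+\rho+75\sqrt{\frac{C+1}{\rho mn}}+o(1).
\end{equation}
\end{theorem}

The term $200/\sqrt\Lambda$ reflects the bias of the parity of about $\Lambda$ rare events. The term $\rho$ accounts for a mismatch between two distributions in the proof. Only the square-root term depends on the protocol.

\subsection{Implications}

We first record that the number of blocks can be prescribed up to a constant factor.

\begin{lemma}\label{lem:param}
For every large enough real $R$, there are integers $n\le q\le16n$ such that $R/3\le m\le R+1$ and $n=\Theta(\log R/\log\log R)$.
\end{lemma}
\begin{proof}
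Take the largest $n$ with $2\Lambda n^{n-t}\le R$, where $t=\lfloor\rho n\rfloor$. By maximality, $R<2\Lambda e(n+1)n^{n-t}$. Thus $\log R=\Theta(n\log n)$. By \eqref{eq:nu}, we have $\Lambda/\nu\le R$ when $q=n$, and $\Lambda/\nu\ge\Lambda2^nn^{n-t}>R$ when $q=16n$. Increasing $q$ by one multiplies $1/\nu$ by at most $(1+1/q)^n\le e$. So some $q$ in this range has $R/3\le\Lambda/\nu\le R$.
\end{proof}

\subsubsection{Functions with Interactive Protocols}
The first corollary answers Problem~\ref{prob:product} in the negative.

\begin{coro}[Interactive protocols]\label{cor:main}
For all $\delta,\eps\in(0,\frac12)$ there is $c>0$ such that the following holds for every large enough $k$. There is a class $\cF$ of pairs that are $\delta$-close under the uniform distribution $\mu$, on inputs of $O(k\log k)$ bits, such that $\mathsf D(f),\mathsf D(g)\le k$ for all $(f,g)\in\cF$ and
\[
\CCU^\mu_{1/2-\eps}(\cF)\ \ge\ c\,\frac{k\log k}{\log\log k}.
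\]
\end{coro}
\begin{proof}
Put $\Lambda=(1000/\eps)^2$ and $\rho=\min(\eps,\delta)/(1000\Lambda)$. Apply Lemma~\ref{lem:param} with $R=k/32$, and let $\cF=\cF(F_1)$. Then $\mathsf D(F_1)\le31m\le k$, and an input has $mn\lceil\log q\rceil=O(k\log k)$ bits. The pairs are $\delta$-close by Lemma~\ref{lem:close}.

Suppose that a public-coin protocol of $C$ bits succeeds with probability $\frac12+\eps$ on every pair in $\cF$. Then it does so on a random instance, and we may fix its coins so that this remains true. By Lemma~\ref{lem:screen}, its output equals $H(\psi\bx,\psi\by)$ with probability at least $\frac12+\eps-64\rho\Lambda-o(1)$. Our choice of constants gives $200/\sqrt\Lambda+\rho+64\rho\Lambda<\eps/3$. For large $k$, \eqref{eq:main} therefore implies
\begin{equation}\label{eq:C}
C+1\ge(\eps/150)^2\rho\,mn .
\end{equation}
Finally, $m=\Theta(k)$ and $n=\Theta(\log k/\log\log k)$.
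\end{proof}

\subsubsection{Functions with Two-Message Protocols}
The second corollary shows that the restriction to one message in \cite{GKKS} cannot be relaxed even to two.

\begin{coro}[Two messages]\label{cor:two}
For all $\delta,\eps\in(0,\frac12)$ there is $c>0$ such that the following holds for every large enough $k$. There is a class $\cF$ of pairs that are $\delta$-close under the uniform distribution $\mu$, in which every function has an exact deterministic protocol with two messages and at most $k$ bits, and
\[
\CCU^\mu_{1/2-\eps}(\cF)\ \ge\ c\,\frac{k\log k}{(\log\log k)^2}.
\]
\end{coro}
\begin{proof}
Keep the same $\Lambda$ and $\rho$, apply Lemma~\ref{lem:param} with $R=k/(31\ln\ln k)$, and let $\cF=\cF(F_2)$. For large $k$ we have $n\le\ln k$, so the protocol of Section~\ref{sec:variation} uses at most $30m\ln n\le k$ bits. Lemmas~\ref{lem:screen} and~\ref{lem:close} also cover $F_2$. Hence the pairs are $\delta$-close and \eqref{eq:C} holds, now with $m=\Theta(k/\log\log k)$.
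\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Intuition}

The remarks in this section are informal and are not used in the proofs.

\subsubsection{Close Functions with Unrelated Protocols}
A constant fraction of the points of $V$ are moved by some twist, and such a point has essentially unrelated labels under $\phi$ and $\psi$. Adjacent points agree in most coordinates, however, so a twist that moves one of them nearly always moves both by the same shift. The two labelings thus define almost the same adjacency relation. The cheap test in Algorithm~\ref{alg:screen} compares individual coordinates of labels, and this comparison does not survive the twists. Alice and Bob each know a cheap test, but their tests are different.

\subsubsection{Why One Message Is Different}
A one-way protocol of $k$ bits sorts the rows of the function into $2^k$ types. In the protocol of \cite{GKKS}, Alice evaluates her row at $O(k)$ public random columns, and Bob picks the type that matches best. The players never need a common name for the type. In our example, the savings come from Bob telling Alice which blocks to skip. He can do so only if he can interpret the few bits that she has sent about each block.

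\subsubsection{The Size of the Gap}
For each of $m$ blocks to matter, adjacency should have probability about $1/m$. This allows about $\log m$ bits of agreement between adjacent points. The closeness argument needs each of the $n$ twists to move an $O(1/n)$ fraction of the points, so each coordinate uses about $\log n$ of these bits. This leaves room for $n\approx\log m/\log\log m$ twists per block.

\subsection{Future Work}

The main remaining question is how large the cost of uncertainty can be on independent inputs. Our class cannot give a bound above $O(k\log k)$, because that is the length of its inputs. We do not know whether a polynomial separation exists. We also do not know whether the factor $\log\log k$ in Corollary~\ref{cor:main}, or the factor $\log\ell$ in Theorem~\ref{thm:corr} below, can be removed.

\section{Extending Beyond Product Distributions}\label{sec:corr}

\subsection{Short Background}

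In Section~\ref{sec:construction}, adjacent pairs arise by chance among many independent blocks. When the inputs may be correlated, we can instead let $\mu$ produce a single adjacent pair, and let the twists act on one bit. This settles Problem~\ref{prob:corr} up to a logarithmic factor.

\begin{theorem}\label{thm:corr}
For all $\delta,\eps\in(0,\frac12)$ there is $c>0$ such that the following holds for every large enough $\ell$. There are a distribution $\mu$ on $\{0,1\}^\ell\times\{0,1\}^\ell$, with mutual information $I=\Theta(\ell)$, and a class $\cF$ of $\delta$-close pairs of functions with exact one-way protocols of one bit, such that
\[
\CCU^\mu_{1/2-\eps}(\cF)\ \ge\ c\,\frac{\ell}{\log\ell}.
\]
\end{theorem}

\subsection{Setup for Correlated Inputs}

The parameters in this section are chosen afresh. Let $K=\lceil(8/\eps)^2\rceil$ and $\rho=\min(\eps,\delta)/16$. Let $q$ be the largest power of two with $Kq\log q\le\ell$, so that $q=\Theta(\ell/\log\ell)$. Put $n=Kq$ and $t=\lfloor\rho q\rfloor$. Let $\mu$ be uniform on the pairs $x,y\in\Z_q^n$ with $d(x,y)=t$, written in binary and padded with zeros. Its mutual information is $n\log q-\log\big(\binom nt(q-1)^t\big)=\Theta(\ell)$.

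For a table $a:[n]\times\Z_q\to\mathbb F_2$, write $a(x)=\sum_ja(j,x_j)$ and define
\[
f_a(x,y)=a(x)+a(y)\in\mathbb F_2 .
\]
Alice can compute this function with Bob by sending the single bit $a(x)$. The class $\cF$ consists of the pairs $(f_a,f_b)$ in which $b$ is obtained from $a$ by adding, for each $j\in[n]$, a bit $z_j$ to one entry $(j,\sigma_j)$.

Let $\mathcal B$ be the event that some $j$ has $x_j\ne y_j$ and $\sigma_j\in\{x_j,y_j\}$. Outside $\mathcal B$ we have $f_a(x,y)=f_b(x,y)$. For every choice of the $\sigma_j$, the event $\mathcal B$ has probability at most $2t/q\le2\rho$. So all pairs in $\cF$ are $\delta$-close.

\subsection{Analysis}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Choose $a$ and all $\sigma_j,z_j$ uniformly and independently, and draw $(x,y)$ from $\mu$. Call this distribution $P$. A protocol of $C$ bits for $\cF$ gives, after fixing its coins, a deterministic protocol that succeeds under $P$ with probability at least $\frac12+\eps$.

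\textbf{Step 1:} Append two bits to the protocol: Alice announces $a(x)$, and Bob announces $\out+b(y)$. Put
\[
\gamma=\sum_{j:\,x_j=\sigma_j}z_j .
\]
Since $f_b(x,y)=a(x)+\gamma+b(y)$, the output is correct exactly when the two new bits sum to $\gamma$. So a transcript of $C+2$ bits predicts $\gamma$ with probability at least $\frac12+\eps$.

\textbf{Step 2:} Let $P_0$ be $P$ conditioned on the complement of $\mathcal B$, so that $\TV(P,P_0)\le2\rho$. Under $P_0$, the set $T$ of differing coordinates is a uniform $t$-set. Given $T$, the coordinates are independent. For $j\in T$, the triple $(x_j,y_j,\sigma_j)$ is uniform among triples of distinct symbols. For $j\notin T$, the symbols $x_j=y_j$ and $\sigma_j$ are independent and uniform.

Define $P_1$ in the same way, except that a uniformly random $i\notin T$ is forced to have $x_i=y_i=\sigma_i$. The density of $P_1$ with respect to $P_0$ is $J/\E J$, where $J=|\{j\notin T:x_j=\sigma_j\}|$ has law $\mathrm{Binomial}(n-t,1/q)$ under $P_0$. Hence
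\[
\TV(P_0,P_1)\le\frac{\sqrt{\mathrm{Var}\,J}}{2\,\E J}\le\frac12\sqrt{\frac q{n-t}}\le\frac1{\sqrt K}.
\]

\textbf{Step 3:} Under $P_1$, condition on $T^+=T\cup\{i\}$ and on $(x_j,y_j,\sigma_j,z_j)$ for all $j\notin T^+$. Then $i$ is uniform in $T^+$, the bit $z_i$ is uniform, and $\gamma$ equals $z_i$ plus a fixed bit.

We apply Lemma~\ref{lem:plant} of the Appendix with $N=t+1$ indices, namely the elements of $T^+$. The set $\Phi$ is the set of tables, and the permutation with index $j$, symbol $\sigma$ and shift $z\in\mathbb F_2$ adds $z$ to entry $(j,\sigma)$. The additions at coordinates outside $T^+$ form a fixed permutation of $\Phi$. Given $i$ and $z_i=z$, the inputs have the distribution $D_{i,z}$ of the lemma. The transcript laws for $z_i=0$ and $z_i=1$ are therefore within total variation distance $2\eta_i$. So under $P_1$, the transcript predicts $\gamma$ with probability at most $\frac12+15\sqrt{(C+2)/(t+1)}$.

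Combining the steps, and using $2\rho+1/\sqrt K\le\eps/4$, we obtain $C+2\ge(\eps/20)^2\rho q=\Omega(\ell/\log\ell)$.
\end{proof}

\appendices
\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the Proof}

Consider one block of a random instance, and drop the superscript $r$. Let $u=\phi(x)$ and $v=\psi(y)$ be the labels that the players give to their own points. The variables $\phi$, $u$, $v$ and $(\sigma_j,z_j)_{j\in[n]}$ are independent and uniform, and they determine $\psi$, $x$ and $y$. We call them the {\em configuration} of the block, and we write $z_{i,j}$ for the $j$-th coordinate of $z_i$. We single out two kinds of configurations.
\begin{itemize}
\item A configuration is {\em quiet} if $u_j,v_j,\sigma_j$ are distinct for every $j$.
\item A configuration is {\em hidden} if there is a direction $i$ such that
\begin{enumerate}
\item[(a)] $u_i=v_i=\sigma_i$, and $u_j,v_j,\sigma_j$ are distinct for every $j\ne i$;
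\item[(b)] $d(u+z_i,v)=t$, and $u_j+z_{i,j}\ne\sigma_j$ for every $j\ne i$.
\end{enumerate}
\end{itemize}
Quiet blocks contribute $0$ to $H(\psi\bx,\psi\by)$ and hidden blocks contribute $1$ (Lemma~\ref{lem:types}). We show that a short protocol hardly notices when a random quiet block is replaced by a hidden one (Lemma~\ref{lem:onemore}). It therefore cannot predict the parity of the number of hidden blocks. The main step is the following general lemma.

\subsection{Upper Bounding the Effect of a Planted Twist}

Let $\Phi$ be a finite set and let $q\ge4$. For each $i\in[N]$, let $Z_i$ be a finite abelian group, and let $\tau_i(\sigma,z)$, for $\sigma\in\Z_q$ and $z\in Z_i$, be pairwise commuting permutations of $\Phi$ with
\[
\tau_i(\sigma,z)\,\tau_i(\sigma,z')=\tau_i(\sigma,z+z').
\]
Permutations with different indices $i$ need not commute. Let $\lambda_0,\dots,\lambda_N$ be fixed permutations of $\Phi$.

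We define a distribution $D$ on inputs. Draw $\phi$ uniformly from $\Phi$. Independently for each $i$, draw a uniform triple $(\alpha_i,\beta_i,\sigma_i)$ of distinct symbols and a uniform $z_i\in Z_i$. Put
\[
\psi=\lambda_N\,\tau_N(\sigma_N,z_N)\cdots\lambda_1\,\tau_1(\sigma_1,z_1)\,\lambda_0\,\phi .
\]
Alice receives $(\phi,\alpha_1,\dots,\alpha_N)$ and Bob receives $(\psi,\beta_1,\dots,\beta_N)$. The {\em planted} distribution $D_{i,z}$ is defined in the same way, except that $\alpha_i=\beta_i=\sigma_i$ is a single uniform symbol and $z_i=z$. We write $\Pi(D)$ for the law of the transcript on inputs from $D$.

\begin{lemma}\label{lem:plant}
For every deterministic protocol of at most $C$ bits, there are numbers $\eta_1,\dots,\eta_N$ with $\frac1N\sum_i\eta_i\le15\sqrt{C/N}$ such that
\[
\TV\big(\Pi(D),\Pi(D_{i,z})\big)\le\eta_i\qquad\text{for all }i\in[N]\text{ and all }z\in Z_i .
\]
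\end{lemma}

\begin{proof}
We may assume that every $\lambda_i$ is the identity. Indeed, conjugating $\tau_i$ by $\lambda_{i-1}\cdots\lambda_0$ preserves the hypotheses and moves the product $\lambda_N\cdots\lambda_0$ to the far left, where Bob can apply it himself. Put $\phi_0=\phi$ and $\phi_i=\tau_i(\sigma_i,z_i)\phi_{i-1}$, so that $\phi_N=\psi$. Under $D$ and under each planted distribution, any one $\phi_i$ is uniform and independent of the collection $(\alpha_j,\beta_j,\sigma_j,z_j)_{j\in[N]}$.

We measure information in nats, and we let $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$. We use the standard inequalities $\TV(P,Q)\le h(P,Q)$ and $h^2(P,Q)\le\mathrm{KL}(P\|Q)$.

\textbf{Step 1: A protocol for one index.}
Fix $i$, and let
\[
X=(\phi_{i-1},\alpha_i),\qquad Y=(\phi_i,\beta_i),\qquad W=(\beta_{<i},\alpha_{>i}).
\]
Call the law of $(X,Y)$ under $D$ the {\em normal} law. Under both $D$ and $D_{i,z}$, the variable $W$ is independent of $(X,Y)$ and has the same distribution.

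Given $W=w$, the players can complete $(X,Y)$ to full inputs using private coins. Alice samples $(\alpha_j,\sigma_j,z_j)$ given $\beta_j$ for each $j<i$, and computes $\phi_0$ from $\phi_{i-1}$. Bob samples $(\beta_j,\sigma_j,z_j)$ given $\alpha_j$ for each $j>i$, and computes $\phi_N$ from $\phi_i$. They then run the protocol. Let $\Pi_w(X,Y)$ be the resulting law of the transcript. Averaging $\Pi_W(X,Y)$ gives $\Pi(D)$ when $(X,Y)$ is normal, and gives $\Pi(D_{i,z})$ when $(X,Y)$ has its law under $D_{i,z}$.

For fixed $w$ this is a private-coin protocol, so the probability of each transcript is a function of $X$ times a function of $Y$. This yields the cut-and-paste identity \cite{BJKS}: for all $X,X',Y,Y'$,
\begin{equation}\label{eq:cutpaste}
h\big(\Pi_w(X,Y),\Pi_w(X',Y')\big)=h\big(\Pi_w(X,Y'),\Pi_w(X',Y)\big).
\end{equation}

\textbf{Step 2: Most indices carry little information.}
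Let $\Pi$ be the transcript under $D$. With $X,Y,W$ as in Step 1, put
\[
A_i=I(\Pi;X\mid Y,W),\qquad B_i=I(\Pi;Y\mid X,W).
\]
Write $\xi_j=(\alpha_j,\sigma_j,z_j)$ and $\beta=(\beta_1,\dots,\beta_N)$. Given $Y$, the variable $X$ is a function of $\xi_i$. Therefore
\[
A_i\le I(\Pi;\xi_i\mid\phi_i,\beta_{\le i},\alpha_{>i})\le I(\Pi;\xi_i\mid\phi_i,\beta,\xi_{>i})=I(\Pi;\xi_i\mid\phi_N,\beta,\xi_{>i}).
\]
The second inequality holds because the added variables $(\beta_j,\sigma_j,z_j)_{j>i}$ are independent of $\xi_i$ given the previous conditioning. The equality holds because $\phi_i$ and $\phi_N$ determine each other given $\xi_{>i}$. By the chain rule,
\[
\sum_iA_i\le I(\Pi;\xi_1,\dots,\xi_N\mid\phi_N,\beta)\le C .
\]
Exchanging the players and reversing the order of the indices gives $\sum_iB_i\le C$. Define $\eta_i=10\sqrt{A_i+B_i}$. By concavity, the average of the $\eta_i$ is at most $10\sqrt{2C/N}\le15\sqrt{C/N}$.

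\textbf{Step 3: Normal inputs that share one side.}
Fix $i$ again. For random input pairs $e,e'$, defined on one probability space and jointly independent of $W$, let
\[
\Delta(e,e')=\Big(\E\,h^2\big(\Pi_W(e),\Pi_W(e')\big)\Big)^{1/2}.
\]
This quantity satisfies the triangle inequality. Let $\Pi_W(\cdot,Y)$ be the conditional law of the transcript given $(W,Y)$ under $D$. If $(X,Y)$ is normal, then
\[
\E\,h^2\big(\Pi_W(X,Y),\Pi_W(\cdot,Y)\big)\le\E\,\mathrm{KL}\big(\Pi_W(X,Y)\,\|\,\Pi_W(\cdot,Y)\big)=A_i .
\]
So if $e=(X,Y)$ and $e'=(X',Y)$ are both normal, then $\Delta(e,e')\le2\sqrt{A_i}$, however they are coupled. Likewise, two normal pairs with the same Alice input are within distance $2\sqrt{B_i}$. In both cases the distance is at most $\eta_i/5$.

\textbf{Step 4: A path of five normal inputs.}
Fix $z\in Z_i$ and abbreviate $\tau=\tau_i$. Independently of each other and of $W$, draw a uniform $\chi\in\Phi$, a uniform quadruple $(\sigma,\sigma',\alpha,\beta')$ of distinct symbols, and uniform $\zeta_0,\zeta_1,\zeta_2\in Z_i$. Put $\chi'=\tau(\sigma',\zeta_0)\chi$, and define
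\begin{align*}
X_0&=(\chi,\ \sigma), & Y_0&=(\chi',\ \beta'),\\
X_1&=(\tau(\sigma,\zeta_1)\chi',\ \alpha), & Y_1&=(\tau(\sigma,\zeta_2)\chi',\ \beta'),\\
X_2&=(\tau(\sigma,z)\chi',\ \alpha), & Y_2&=(\tau(\sigma,z)\chi,\ \sigma).
\end{align*}
The pair $(X_0,Y_2)$ has the law of $(X,Y)$ under $D_{i,z}$. The table lists five other pairs. Its last column is the permutation that takes Alice's element of $\Phi$ to Bob's, and its last row uses commutativity.
\[
\begin{array}{c|c|c|c}
\text{pair}&\text{Alice's symbol}&\text{Bob's symbol}&\text{permutation}\\\hline
e_1=(X_0,Y_0)&\sigma&\beta'&\tau(\sigma',\zeta_0)\\
e_2=(X_1,Y_0)&\alpha&\beta'&\tau(\sigma,-\zeta_1)\\
e_3=(X_1,Y_1)&\alpha&\beta'&\tau(\sigma,\zeta_2-\zeta_1)\\
e_4=(X_2,Y_1)&\alpha&\beta'&\tau(\sigma,\zeta_2-z)\\
e_5=(X_2,Y_2)&\alpha&\sigma&\tau(\sigma',-\zeta_0)
\end{array}
\]
In each row, the three symbols form a uniform distinct triple, the shift is uniform, Alice's element of $\Phi$ is uniform, and these are independent. So every $e_j$ is normal. Consecutive pairs share one side, and Step 3 gives $\Delta(e_j,e_{j'})\le|j-j'|\,\eta_i/5$. Applying \eqref{eq:cutpaste} twice, we get
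\begin{align*}
\Delta\big((X_0,Y_1),e_2\big)&=\Delta(e_1,e_3)\le2\eta_i/5,\\
\Delta\big((X_0,Y_2),e_4\big)&=\Delta\big((X_0,Y_1),e_5\big)\le\Delta\big((X_0,Y_1),e_2\big)+\Delta(e_2,e_5)\le\eta_i .
\end{align*}
The pair $(X_0,Y_2)$ generates $\Pi(D_{i,z})$, and $e_4$ generates $\Pi(D)$. By convexity of total variation distance and the bound $\TV\le h$, these two laws are within distance $\eta_i$.
\end{proof}

\begin{remark}
The bound holds for every fixed shift $z$, although the protocol was analyzed only under uniform shifts. This is why the path has five edges. It allows us, in Lemma~\ref{lem:onemore}, to choose the shift so that it makes the two points adjacent.
\end{remark}

\subsection{Lower Bounding the Probabilities of Quiet and Hidden Blocks}

We return to the parameters of Section~\ref{sec:construction}. Let $p_0$ and $p_1$ be the probabilities that a block is quiet and hidden, respectively.

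\begin{lemma}\label{lem:types}
A quiet block has $\adj(\psi(x),\psi(y))=0$, and a hidden block has $\adj(\psi(x),\psi(y))=1$. For large $n$,
\[
p_0\ge\frac1{25}\qquad\text{and}\qquad\frac{\nu}{1600}\le p_1\le\nu .
\]
\end{lemma}
\begin{proof}
We follow $u=\phi(x)$ through the twists in \eqref{eq:psi}. In a quiet block no twist moves it, so $\psi(x)=u$, which is at distance $n\ne t$ from $\psi(y)=v$. In a hidden block, the twists before $i$ leave $u$ fixed by (a), and twist $i$ moves it to $u+z_i$. The later twists leave this point fixed by (b). So $d(\psi(x),\psi(y))=t$. Since $(\psi(x),\psi(y))$ is uniform in a random block, it follows that $p_1\le\nu$.

Three independent uniform symbols are distinct with probability $\theta=(1-1/q)(1-2/q)\ge1-3/n$. Hence $p_0=\theta^n\ge1/25$ for large $n$.

A hidden configuration determines its direction $i$. For a given $i$, condition (a) has probability $q^{-2}\theta^{n-1}$. Given (a), exactly $\binom{n-1}{t}(q-2)^t$ of the $q^{n-1}$ shifts $z_i$ satisfy (b). To see this, choose the $t$ coordinates $j\ne i$ at which $u+z_i$ differs from $v$, and at each of them choose a value outside $\{v_j,\sigma_j\}$. At the other coordinates $j\ne i$, the value $v_j$ already differs from $\sigma_j$. Dividing by \eqref{eq:nu},
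\[
\frac{p_1}{\nu}=\frac nq\cdot\theta^{n-1}\cdot\frac{n-t}{n}\cdot\Big(\frac{q-2}{q-1}\Big)^t\ge\frac1{16}\cdot\frac1{25}\cdot\frac12\cdot\frac12 . \qedhere
\]
\end{proof}

\subsection{Upper Bounding the Effect of One More Hidden Block}

Append Bob's output to the transcript, which then has at most $C+1$ bits. Condition on the set of blocks that are neither quiet nor hidden, and on their configurations. Let $M$ be the number of remaining blocks. These blocks are independent, and each is hidden with probability $p=p_1/(p_0+p_1)$ and quiet otherwise. Let $S$ be the number of hidden blocks, and let $\Pi_s$ be the law of the transcript given $S=s$.

\begin{lemma}\label{lem:onemore}
For $0\le s<M$,
\[
\TV(\Pi_s,\Pi_{s+1})\le15\sqrt{\frac{C+1}{(M-s)(t+1)}}+2\rho .
\]
\end{lemma}
\begin{proof}
Start from the distribution of the instance given $S=s$. Replacing a uniformly chosen quiet block by a uniformly random hidden configuration produces the distribution given $S=s+1$. We show that this replacement has a small effect, conditionally on the positions and configurations of the $s$ hidden blocks.

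\textbf{Step 1: Identifying the distribution $D$.}
For each of the $M-s$ quiet blocks $r$, choose an independent uniform set $T_r^+\subseteq[n]$ of size $t+1$. Condition on these sets and on $(u_j^r,v_j^r,\sigma_j^r,z_j^r)$ for all $j\notin T_r^+$. We apply Lemma~\ref{lem:plant} with the following data.
\begin{itemize}
\item The indices are the $N=(M-s)(t+1)$ pairs $(r,j)$ with $j\in T_r^+$, in lexicographic order.
\item $\Phi$ is the set of tuples of permutations of $V$, one for each quiet block.
\item The permutation of $\Phi$ with index $(r,j)$, symbol $\sigma$ and shift $z\in Z_j$ composes the $r$-th entry of the tuple on the left with the twist $\tau_j(\sigma,z)$.
\item The twists in directions outside the sets $T_r^+$ make up the fixed permutations $\lambda_0,\dots,\lambda_N$.
\item The players' symbols are $\alpha_{(r,j)}=u_j^r$ and $\beta_{(r,j)}=v_j^r$.
\end{itemize}
Being quiet is a separate condition on each direction, so the variables that remain random have exactly the distribution $D$. Alice can compute her input from her part of them, through $x^r=(\phi^r)^{-1}(u^r)$. Bob can do the same through $y^r=(\psi^r)^{-1}(v^r)$.

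\textbf{Step 2: Choosing the planted shift.}
Pick a uniform index $(r,i)$ and put $T=T_r^+\setminus\{i\}$. Define a shift $z\in Z_i$ as follows. Its $j$-th coordinate is $v_j^r-u_j^r$ for $j\notin T_r^+$, and its coordinates in $T$ are fresh uniform symbols. The shift depends only on the index, the conditioned variables and fresh randomness. So by Lemma~\ref{lem:plant} and convexity, replacing $D$ by $D_{(r,i),z}$ changes the law of the transcript by at most $15\sqrt{(C+1)/N}$.

\textbf{Step 3: The planted block is nearly a uniform hidden block.}
Now average over the conditioning of Step 1. The other quiet blocks keep their distribution and are independent of block $r$. In block $r$, the set $T$ is a uniform $t$-set and $i$ is uniform outside it. Given $(T,i)$, the configuration is uniform among those that satisfy (a) and have $u_j+z_{i,j}=v_j$ for all $j\notin T$.

Consider the event that $u_j+z_{i,j}\notin\{v_j,\sigma_j\}$ for all $j\in T$. For every $(T,i)$, it has probability $(1-2/q)^t\ge1-2\rho$. On this event the configuration is hidden. Conversely, every hidden configuration arises on this event from exactly one pair $(T,i)$, and all of them arise with the same probability. Block $r$ is therefore within total variation distance $2\rho$ of a uniform hidden configuration. Adding the two errors proves the lemma.
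\end{proof}

\subsection{Completing the Proof}

By Lemma~\ref{lem:types} and Chebyshev's inequality, $M\ge m/50$ with probability $1-o(1)$. Fix a value of the conditioning for which this holds. Then $H(\psi\bx,\psi\by)$ is a fixed bit plus the parity of $S$, and $S$ has law $\mathrm{Binomial}(M,p)$. Write $P(s)=\Pr[S=s]$.

Lemma~\ref{lem:types} gives $\nu/1600\le p\le25\nu=o(1)$. Hence $Mp(1-p)\ge\Lambda/160000$ for large $n$. The standard bound on the largest binomial probability and Markov's inequality now give
\begin{equation}\label{eq:binom}
\max_sP(s)\le\frac1{\sqrt{Mp(1-p)}}\le\frac{400}{\sqrt\Lambda},\qquad\Pr[S>M/2]\le2p=o(1).
\end{equation}

Let $\omega_s=\E[(-1)^{\out}\mid S=s]$ for $0\le s\le M$, and let $\omega_s=0$ for all other integers $s$. If $0\le s\le M/2$, then $(M-s)(t+1)\ge\rho mn/100$. For such $s$, Lemma~\ref{lem:onemore} gives $|\omega_s-\omega_{s+1}|\le2\eta$, where
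\[
\eta=150\sqrt{\frac{C+1}{\rho mn}}+2\rho .
\]
The conditional probability of a correct output is at most $\frac12+\frac12|\Gamma|$, where $\Gamma=\sum_s(-1)^sP(s)\omega_s$. Adding this sum to a copy of itself with the index shifted by one, we find
\[
2\Gamma=\sum_{s\in\Z}(-1)^s\Big[P(s)(\omega_s-\omega_{s+1})+\big(P(s)-P(s+1)\big)\omega_{s+1}\Big].
\]
The binomial law is unimodal, so $\sum_s|P(s)-P(s+1)|=2\max_sP(s)$. Together with \eqref{eq:binom}, this yields
\[
|\Gamma|\le\eta+\Pr[S>M/2]+\max_sP(s)\le\eta+\frac{400}{\sqrt\Lambda}+o(1).
\]
Averaging over the conditioning gives \eqref{eq:main}, which proves Theorem~\ref{thm:main}. \hfill$\square$

\end{document}
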